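# Incompressibility of Edge Completion to Line Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Line Graph Completion problem asks whether a graph $G$ can be turned into a line graph by adding at most $k$ edges. Eiben and Lochet (ESA 2020) gave a polynomial kernel for the corresponding deletion problem. They left completion open, both for line graphs of simple graphs and for line graphs of multigraphs. We show that neither completion problem has a polynomial kernel unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Both problems are WK[1]-complete, so polynomial Turing kernels are not expected either. The first lower bound holds on graphs of bounded degree and extends to {claw, diamond}-free graphs. The second holds for every target class between the line graphs of multigraphs and the claw-free graphs. It therefore covers quasi-line graphs and strengthens Yuan's recent lower bound for claw-free completion.

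## 1 Introduction

Let $\mathcal C$ be a class of graphs. In the $\mathcal C$-Completion problem, the input is a graph $G$ and a parameter $k$, and the question is whether adding at most $k$ edges to $G$ can produce a member of $\mathcal C$. We write $\mathrm{opt}_{\mathcal C}(G)$ for the least number of edges needed. In $\mathcal C$-Deletion edges are removed instead, and in $\mathcal C$-Editing both operations are available.

All three problems are fixed-parameter tractable when $\mathcal C$ is defined by finitely many forbidden induced subgraphs [5]. It is less well understood when they have a *polynomial kernel*, that is, a polynomial-time reduction to an equivalent instance of size $k^{O(1)}$. A *polynomial compression* may output an instance of any fixed problem, and a problem without one is called *incompressible*. Kratsch and Wahlström [12] found the first edge modification problems of this kind that are incompressible unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. Cai and Cai [6] and Marx and Sandeep [13] showed that this is the typical outcome for a single forbidden graph. We refer to the survey [7] for more background.

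The claw-free graphs and their subclasses are prominent cases that these results do not cover. Here the *claw* is $K_{1,3}$ and the *diamond* is $K_4$ minus an edge. The *line graph* of a loopless multigraph $R$ has the edges of $R$ as its vertices, and two of them are adjacent if they share an endpoint. For deletion, polynomial kernels were obtained for {claw, diamond}-free graphs by Cygan et al. [8], for line graphs of simple graphs by Eiben and Lochet [10], and recently for claw-free graphs by Yuan, Sheng and Xiao [17]. Eiben and Lochet suggested that their methods might extend to completion, where the main obstacle is that cliques can merge. They also raised the multigraph case.

**Question** ([10]). *Does completion to line graphs, or to line graphs of multigraphs, have a polynomial kernel?*

The closest known result is due to Yuan [16], who showed that claw-free completion is incompressible unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$. In that construction every solution retains the square of a long path as an induced subgraph, so no solution is the line graph of a multigraph.

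We answer both parts of the question in the negative.

### 1.1 Our results

For an integer $\mu\ge1$, let $\mathcal L_\mu$ be the class of line graphs of multigraphs with at most $\mu$ edges between any two vertices. Thus $\mathcal L_1$ is the usual class of line graphs. Let $\mathcal L_\infty$ be the union of these classes.

We state our lower bounds as hardness for the class WK[1] of Hermelin et al. [11]. A WK[1]-hard problem is incompressible unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, and it is conjectured to have no polynomial Turing kernel.

**Networks of small load.** Lower bounds for edge modification usually let the solution descend a binary tree, choosing a child at each level [2, 6, 12, 16]. For line graphs we use a different shape, because merging two cliques readily forces further merges but does not readily offer a choice. All choices are therefore made at the inputs of a circuit of AND gates. The circuit is large, but it has bounded fan-out, and every assignment activates only a few of its nodes. We call such a circuit a *network*, and the largest number of simultaneously active nodes its *load*. An assignment is *good* if it activates no pair from a given list of conflicts.

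**Theorem 1.** *Given a graph $\Gamma$ on $n\ge4$ vertices and an integer $2\le\kappa\le n$, one can compute in polynomial time a network and its load $\lambda=O(\kappa^2\log^2n)$, such that the network has a good assignment if and only if $\Gamma$ has a clique of size $\kappa$.*

**Lower bound for line graphs.** We represent each node of the network by a clique of constant size. Two large cliques of a line graph that share two vertices must merge. This gives an AND gate, and the cliques of all active nodes end up in one clique. We do not control its exact size. Instead, we make any violated conflict far more expensive than that clique. Letting the solution grow into one dense component and absorbing its cost in a gap is a technique used by Bel Houari-Durand, Eiben and Wahlström [2] for prison-free completion.

**Theorem 2.** *Let $\mathcal C$ be either*

- *(A) the class $\mathcal L_\mu$ for some integer $\mu\ge1$, or*
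- *(B) any class of {claw, diamond}-free graphs that contains all line graphs of simple bipartite graphs.*

*Then $\mathcal C$-Completion is WK[1]-hard, even on graphs of bounded degree. On such graphs it is also NP-hard to approximate within a factor of $|V(G)|^{2-\varepsilon}$ for any $\varepsilon>0$, or within any polynomial of the optimum.*

The degree bound separates completion from the other two operations. For every finite family of forbidden induced subgraphs, deletion and editing have polynomial kernels on graphs of bounded degree. This was shown by Drange, Dregi and Sandeep [9], who also constructed a family for which completion has none, under the same complexity assumption.

**Lower bound for multigraphs and beyond.** Once parallel edges are unrestricted, two cliques may share any number of vertices, and we need a different gate. We add seven large cliques. In a cheap claw-free completion, each other vertex sees the representatives of at most two of them. If three vertices of a clique see the three pairs of a triple, then every vertex of that clique must see a pair of the same triple. We pass this condition through the network. Using large cliques of twins as a fixed frame of reference, with representatives chosen by averaging, follows Yuan [16].

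**Theorem 3.** *Let $\mathcal C$ be any class of claw-free graphs that contains $\mathcal L_\infty$. Then $\mathcal C$-Completion is WK[1]-hard. It is also NP-hard to approximate within a factor of $|V(G)|^{1-\varepsilon}$ for any $\varepsilon>0$.*

Theorem 3 applies, for example, to the *quasi-line graphs*, in which every neighbourhood is a union of two cliques. For claw-free graphs, it upgrades the incompressibility proved in [16] to WK[1]-hardness. A matching upper bound gives the following classification.

**Corollary 4.** *Completion is WK[1]-complete for line graphs, line graphs of multigraphs, {claw, diamond}-free graphs and claw-free graphs.*

**Structure of the paper.** Section 2 introduces networks and proves Theorem 1. We prove Theorem 2 in Section 3, and Theorem 3 and Corollary 4 in Section 4. Section 5 lists open questions.

## 2 Networks of small load

A *polynomial parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. The class WK[1] is closed under these reductions, and hardness is defined with respect to them. We use the following result.

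**Proposition 5** ([11]). *The following problems are WK[1]-complete.*

1. *Deciding whether an $n$-vertex graph has a clique of size $\kappa$, parameterized by $\kappa\log n$.*
2. *For each fixed $d\ge3$, deciding whether a $d$-CNF formula has a satisfying assignment with at most $k$ true variables, parameterized by $k$.*

Disjoint union gives an OR-cross-composition of Clique into the first problem. Hence, by [4], no WK[1]-hard problem has a polynomial compression unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$.

**Definition 6.** A *network* over variables $x_1,\dots,x_N$, where $N\ge1$, consists of *nodes* and *conflicts* with the following properties.

1. Each variable $x$ has two nodes $x^0,x^1$, called *literals*. Every other node is a *gate* and has two distinct nodes as its *inputs*. The input relation is acyclic.
2. A conflict is a pair of distinct nodes. Each pair $\{x^0,x^1\}$ is a conflict.
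3. Every node is an input of at most four gates and lies in at most three conflicts.

Under a Boolean assignment $\alpha$, the literal $x^\beta$ is *active* if $\alpha(x)=\beta$, and a gate is active if both its inputs are. The assignment is *good* if no conflict consists of two active nodes. The *load* is the maximum number of active nodes over all assignments.

The load corresponds to what circuit complexity calls energy; see [15]. Note that it is at least $N$.

*Proof of Theorem 1.* Let $\ell=\lceil\log_2n\rceil\ge2$, and give the vertices of $\Gamma$ distinct names in $\{0,1\}^\ell$. For every pair $e=(i,j)$ with $1\le i<j\le\kappa$, create variables $x_{e,1},\dots,x_{e,2\ell}$. The first $\ell$ of them stand for the bits of the name of the $i$th clique vertex. The last $\ell$ stand for those of the $j$th.

Create a node $(e,p,w)$ for every such $e$, every position $p\ge1$, and every nonempty binary word $w$ with $p+|w|-1\le2\ell$. If $|w|=1$, this node is the literal $x_{e,p}^w$. Otherwise it is a gate with inputs $(e,p,w')$ and $(e,p+1,w'')$, where $w'$ is $w$ without its last letter and $w''$ is $w$ without its first letter. A word can be extended by one letter in four ways, so each node is an input of at most four gates.

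We add three kinds of conflicts.

1. For every variable $x$, add $\{x^0,x^1\}$.
2. For every bit of every clique vertex, list the $\kappa-1$ variables that stand for it. For consecutive variables $x,y$ in this list, add $\{x^0,y^1\}$ and $\{x^1,y^0\}$.
3. For every $e$ and every word $w$ of length $2\ell$ that is not the concatenation of the names of two adjacent vertices, add the pair of inputs of $(e,1,w)$.

A literal lies in at most three conflicts. A node whose word has length $2\ell-1\ge3$ lies in at most two, and the remaining nodes lie in none. There are $O(\kappa^2\ell\,4^\ell)$ nodes, so the construction takes polynomial time.

Fix an assignment $\alpha$ and write $\alpha_e=\alpha(x_{e,1})\cdots\alpha(x_{e,2\ell})$. By induction on $|w|$, the node $(e,p,w)$ is active exactly when $w$ occurs in $\alpha_e$ at position $p$. Thus there is one active node for each $e$ and each interval of positions, and the load is
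$$\lambda=\binom\kappa2\,\ell(2\ell+1).$$
The assignment is good exactly when all variables standing for the same bit agree and every $\alpha_e$ names two adjacent vertices. Such an assignment exists if and only if $\Gamma$ has a clique of size $\kappa$. ∎

For the rest of the paper, fix a network with $N$ variables, $\nu$ nodes and load $\lambda$. We have $N\le\lambda\le\nu$, and there are at most $3\nu/2$ conflicts.

## 3 Incompressibility of Line Graph Completion

In this section we prove Theorem 2. We treat cases (A) and (B) together, setting $\mu=1$ in case (B). We first translate the network into constraints on an equivalence relation, and then realize these constraints by a graph.

### 3.1 Representations and two gadgets

A *representation* of a graph assigns a two-element set $f(v)$ to each vertex $v$, so that distinct vertices are adjacent exactly when their sets intersect. These sets are the edges of a multigraph, called the *root*. A graph is in $\mathcal L_\mu$ if and only if it has a representation that uses no pair more than $\mu$ times. A graph is {claw, diamond}-free if and only if it has a representation with a simple triangle-free root [14].

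**Lemma 7.** *Let $f$ be a representation that uses no pair more than $\mu$ times, and let $Q$ be a clique with more than $3\mu$ vertices. Then exactly one element belongs to $f(v)$ for all $v\in Q$.*

*Proof.* The vertices of $Q$ use at least four distinct pairs, and these intersect pairwise. A pairwise intersecting family of pairs without a common element consists of the three pairs of a triple. So there is a common element. It is unique because two distinct pairs share at most one element. ∎

We call this element the *centre* of $Q$.

We use two gadgets. Each is a simple graph with three *terminals* $p,q,r$, and its other vertices are *internal*.

- The *even gadget* has internal vertices $z_1,z_2$, both adjacent to all of $p,q,r$.
- The *odd gadget* has internal vertices $a_1,a_2,z_1,z_2,y_1,y_2$. Its edges are those of the path $p,a_1,a_2,q$, together with $z_ip$, $z_ia_2$, $z_iy_j$ and $y_jr$ for all $i,j\in\{1,2\}$.

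Both gadgets are bipartite. In the even gadget all terminals lie on one side. In the odd gadget the sides are $\{p,a_2,y_1,y_2\}$ and $\{q,r,a_1,z_1,z_2\}$. In both, terminals have degree at most three and internal vertices have degree at most four.

Consider the following conditions on a map $\gamma$ defined on the vertices of a gadget.

- **(F1)** If two distinct neighbours of a vertex $z$ have the same image, then $z$ has that image too.
- **(F2)** If the ends of a path with three edges have the same image, then all four of its vertices have that image.

**Lemma 8.** *Suppose that $\gamma$ satisfies (F1) on an even gadget, or (F1) and (F2) on an odd gadget. If $\gamma(p)=\gamma(q)$, then $\gamma(r)=\gamma(p)$.*

*Proof.* In the even gadget, apply (F1) to $z_1$ and $z_2$, and then to $r$. In the odd gadget, (F2) gives $\gamma(a_2)=\gamma(p)$. Now apply (F1) to $z_1,z_2$, then to $y_1,y_2$, and finally to $r$. ∎

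### 3.2 From networks to equivalence relations

We define a set $P$ of *points*, together with *rules* and *demands*. A rule has the form $(p,q)\to r$ for three distinct points, and a demand is a set of three points. An equivalence relation $\equiv$ on $P$ is *valid* if

- $p\equiv q$ implies $r\equiv p$ for every rule $(p,q)\to r$, and
- every demand contains two distinct equivalent points.

Let $M\ge2$ be an integer, to be chosen later. The set $P$ contains the nodes of the network, *spine points* $s_{-2},s_{-1},\dots,s_N$, and two *choice points* $o_i^0,o_i^1$ for each $i\in[N]$. The *forbidden pairs* are the pairs $(o_i^0,o_i^1)$ and the conflicts of the network, each conflict taken in one fixed order. For every forbidden pair, $P$ also contains a separate *tail* of $M$ points.

The demands are $\{s_{-2},s_{-1},s_0\}$ and $\{s_i,o_i^0,o_i^1\}$ for $i\in[N]$. They are pairwise disjoint. The rules are as follows.

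- **(R1)** $(s_{-2},s_0)\to s_{-1}$, $\;(s_{-1},s_0)\to s_{-2}$, and $(s_{i-2},s_{i-1})\to s_i$ for $0\le i\le N$.
- **(R2)** $(o_i^\beta,s_i)\to x_i^\beta$ for $i\in[N]$ and $\beta\in\{0,1\}$.
- **(R3)** $(u,v)\to w$ for each gate $w$ with inputs $u,v$.
- **(R4)** For each forbidden pair $(u,v)$ with tail $t_1,\dots,t_M$: the rules $(u,v)\to t_1$, $\;(u,v)\to t_2$, and $(t_{j-2},t_{j-1})\to t_j$ for $3\le j\le M$.

A node occurs in at most $1+4+2\cdot3=11$ rules, and every other point occurs in at most five. Call a rule *odd* if it contains a choice point, and *even* otherwise.

**Lemma 9.** *If the network has no good assignment, then every valid equivalence relation has a class of at least $M$ points.*

*Proof.* Let $\equiv$ be valid, and suppose that all its classes have fewer than $M$ points. Then the two points of a forbidden pair are never equivalent, since (R4) would put the whole tail in their class.

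By the first demand and (R1), the spine lies in one class $Z$. For each $i\in[N]$ we have $o_i^0\not\equiv o_i^1$, so the demand at $s_i$ puts exactly one of these two points in $Z$. Define $\alpha(x_i)=\beta$ where $o_i^\beta\in Z$. By (R2), (R3) and induction, every node active under $\alpha$ lies in $Z$. No conflict is contained in $Z$, so $\alpha$ is good, a contradiction. ∎

**Lemma 10.** *If the network has a good assignment, then there are a set $C\subseteq P$ with $|C|\le6\lambda$ and a colouring $\chi\colon P\to\{0,1\}$, equal to $0$ on $C$, with the following properties.*

1. *Every rule either lies in $C$ or has at most one point in $C$.*
2. *Every demand has at most one point outside $C$, and such a point has colour $1$.*
3. *Let $(p,q)\to r$ be a rule that does not lie in $C$. If it is even, then $\chi(p)=\chi(q)=\chi(r)$. If it is odd, then $\chi(p)\ne\chi(q)=\chi(r)$.*

*Proof.* Let $\alpha$ be good. Let $C$ consist of the spine, the points $o_i^{\alpha(x_i)}$ and the active nodes. Then $|C|\le2N+3+\lambda\le6\lambda$. Give colour $1$ to the choice points outside $C$. Give the tail of $(o_i^0,o_i^1)$ the colour of $o_i^1$, and give all remaining points colour $0$. Item 2 is immediate.

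We check items 1 and 3 for each kind of rule.

- The rules (R1) lie in $C$.
- A rule (R2) lies in $C$ if $\beta=\alpha(x_i)$. Otherwise it meets $C$ only in $s_i$, and its colours are $1,0,0$.
- A rule (R3) lies in $C$ if both inputs are active. Otherwise the gate is inactive and the rule has at most one point in $C$. All its points have colour $0$.
- A rule (R4) has at most one point in $C$, because $C$ contains no forbidden pair and no tail point. It is monochromatic unless it has the form $(o_i^0,o_i^1)\to t_j$, and in that case $\chi(o_i^0)\ne\chi(o_i^1)=\chi(t_j)$. ∎

### 3.3 Realizing the gap in a graph of bounded degree

Build a multigraph $R$ as follows. Start with the vertex set $P$. For each rule $(p,q)\to r$, attach a gadget with terminals $p,q,r$ and new internal vertices. In case (A), always use the even gadget. In case (B), use the even gadget for even rules and the odd gadget for odd rules. Finally, replace each edge by $\mu$ parallel edges. We call the vertices of $R$ *sites*.

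The graph $G$ has three kinds of vertices. Each vertex $v$ has a *support* $\sigma(v)$, which is a set of sites.

1. Each edge of $R$ is a vertex of $G$, and its support consists of its two endpoints.
2. Each demand is a vertex of $G$, and its support consists of its three points.
3. Each site $z$ has $3\mu+1$ *private* vertices with support $\{z\}$.

Two vertices of $G$ are adjacent exactly when their supports intersect.

For a site $z$, let $Q_z$ be the clique of vertices whose support contains $z$. A site lies in at most 11 gadgets and at most one demand, and it has degree at most $33\mu$ in $R$. Hence
$$3\mu<|Q_z|\le33\mu+1+(3\mu+1)\le38\mu .$$
In particular, $G$ has maximum degree below $114\mu$.

**Lemma 11.** *If the network has no good assignment, then $\mathrm{opt}_{\mathcal C}(G)\ge\binom M2$.*

*Proof.* Let $G'\in\mathcal C$ be obtained from $G$ by adding edges. Take a representation $f$ of $G'$ that uses no pair more than $\mu$ times. In case (B), choose it with a triangle-free root. Each $Q_z$ is a clique of $G'$, so by Lemma 7 it has a centre $\gamma(z)$. Then $\gamma(\sigma(v))\subseteq f(v)$ for every vertex $v$.

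We first verify (F1) in every gadget. Suppose that $y,y'$ are distinct neighbours of $z$ and that $\gamma(y)=\gamma(y')\ne\gamma(z)$. Then all $2\mu$ edges of $R$ between $z$ and $\{y,y'\}$ are represented by the pair $\{\gamma(z),\gamma(y)\}$, which is impossible.

In case (B) we also verify (F2). Let $p,a,b,q$ be a path with $\gamma(p)=\gamma(q)$. If $\gamma(p),\gamma(a),\gamma(b)$ were all distinct, the pairs representing $pa,ab,bq$ would form a triangle in the root. If $\gamma(a)=\gamma(b)\ne\gamma(p)$, then $pa$ and $bq$ would be represented by the same pair. So one of $a,b$ has image $\gamma(p)$, and by (F1) so does the other.

For points $p,q\in P$, put $p\equiv q$ when $\gamma(p)=\gamma(q)$. This relation respects all rules by Lemma 8. It satisfies each demand $v$, because the centres of its three points lie in the two-element set $f(v)$. Thus $\equiv$ is valid, and Lemma 9 gives $M$ points with the same centre. Choose one private vertex for each of them. These vertices are independent in $G$ and form a clique in $G'$. ∎

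Put $m=38\cdot138\,\mu\lambda$. This number does not depend on $M$.

**Lemma 12.** *If the network has a good assignment, then $\mathrm{opt}_{\mathcal C}(G)\le\binom m2$.*

*Proof.* Take $C$ and $\chi$ from Lemma 10. Call a gadget *collapsed* if its rule lies in $C$. Let $\widehat C$ consist of $C$ and the internal sites of all collapsed gadgets. There are at most $11|C|/3$ collapsed gadgets, each with at most six internal sites, so $|\widehat C|\le23|C|\le138\lambda$.

Let $\pi$ map $\widehat C$ to one new element $*$ and fix all other sites. By Lemma 10(2), the set $\pi(\sigma(v))$ has at most two elements for every vertex $v$. If it has two, let $f(v)=\pi(\sigma(v))$. Otherwise obtain $f(v)$ by adding to it a new element used only for $v$. Let $G'$ be the graph represented by $f$.

Every edge of $G$ is an edge of $G'$. An additional edge can only join two vertices whose supports both meet $\widehat C$. There are at most $38\mu|\widehat C|\le m$ such vertices, so at most $\binom m2$ edges were added.

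It remains to show that $G'\in\mathcal C$. The root of $f$ has three kinds of edges.

- *Edges with an endpoint used only once.* These are pendant, so they lie on no cycle and are parallel to no other edge.
- *Edges $\{*,p\}$, where $p$ is the point of a demand outside $C$.* These are pairwise distinct because the demands are disjoint.
- *Images of the edges of gadgets that are not collapsed.* By Lemma 10(1), $\pi$ is injective on each such gadget. Every gadget edge has an internal endpoint, which belongs to no other gadget and no demand. So each of these pairs is used exactly $\mu$ times.

Hence $G'\in\mathcal L_\mu$, which settles case (A).

In case (B), we show that the root is bipartite. Give $*$ colour $0$ and colour $P\setminus C$ by $\chi$. The edges of the second kind are properly coloured by Lemma 10(2). By Lemma 10(3), the colouring extends to a proper colouring of each gadget that is not collapsed. It then extends to the pendant edges. Thus $G'$ is the line graph of a simple bipartite graph and belongs to $\mathcal C$. ∎

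*Proof of Theorem 2.* Given an instance $(\Gamma,\kappa)$ of Clique, compute the network of Theorem 1. Construct $G$ with $M=m+1$, and set $k=\binom m2$. By Lemmas 11 and 12, $(G,k)$ is a yes-instance exactly when $\Gamma$ has a clique of size $\kappa$. The construction takes polynomial time and $k=O(\kappa^4\log^4n)$. WK[1]-hardness follows from Proposition 5.

For the approximation bounds, take $M=\nu^d$ for a constant integer $d$. Then $|V(G)|=O(\nu^{d+1})$, and it is NP-hard to distinguish $\mathrm{opt}_{\mathcal C}(G)=O(\nu^2)$ from $\mathrm{opt}_{\mathcal C}(G)=\Omega(\nu^{2d})$. If $d>4/\varepsilon$, then $(d+1)(2-\varepsilon)<2d-2$, so the ratio between the two cases exceeds $|V(G)|^{2-\varepsilon}$ for large $\nu$. Likewise, for any constant $a$, a solution with $O(\mathrm{opt}_{\mathcal C}(G)^a)$ edges would distinguish the two cases once $d>a$. ∎

## 4 Incompressibility from line graphs of multigraphs to claw-free graphs

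In this section we prove Theorem 3. We construct a graph that has a cheap completion in $\mathcal L_\infty$ if the network has a good assignment, and no cheap claw-free completion otherwise.

### 4.1 Hosts, rooms and wires

In this section, a *triple* is a three-element subset of $[7]$. There are 35 triples. For each triple $T=\{a,b,c\}$ with $a<b<c$, fix distinct elements $d_1,d_2,d_3\in[7]\setminus T$ and put
$$T_1=\{a,b,d_1\},\qquad T_2=\{b,c,d_2\},\qquad T_3=\{a,c,d_3\}.$$
Then
$$T_1\cap T_2=\{b\},\qquad T_2\cap T_3=\{c\},\qquad T_1\cap T_3=\{a\}.\tag{1}$$

Let $B$ be a positive integer, to be chosen later. The graph $G$ contains seven disjoint cliques $H_1,\dots,H_7$ of size $B$, called *hosts*. All other vertices lie in cliques called *rooms*. There is a room $Q(w,T)$ for every node $w$ and triple $T$, and further rooms are created for the conflicts. A *wire from $Q$ to $Q'$* is a new vertex that belongs to exactly these two rooms. Each wire carries a *label*, which is a pair in $[7]$ used only in the analysis.

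We fill the rooms as follows.

1. **Variables.** For every variable $x$ and triple $T=\{a,b,c\}$ with $a<b<c$, create a *switch*. It belongs to both $Q(x^0,T)$ and $Q(x^1,T)$ and is adjacent to all of $H_a$. Also create four *pins*: two in $Q(x^0,T)$ with labels $\{a,c\},\{b,c\}$, and two in $Q(x^1,T)$ with labels $\{a,b\},\{b,c\}$. A pin with label $\{i,j\}$ is adjacent to all of $H_i\cup H_j$.
2. **Gates.** For every gate $w$ with inputs $u,v$ and every triple $T$, create three wires to $Q(w,T)$. They come from $Q(u,T_1)$, $Q(u,T_2)$ and $Q(v,T_3)$, and have labels $T\cap T_1$, $T\cap T_2$ and $T\cap T_3$, respectively.
3. **Conflicts.** For every conflict $\{u,v\}$, taken in one fixed order, and every ordered pair $(T,T')$ of disjoint triples, create a new room. It consists of one wire from $Q(u,T)$ and one wire from $Q(v,T')$. Their labels are arbitrary pairs in $T$ and in $T'$, respectively.

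Apart from the edges inside hosts and rooms and the edges specified in item 1, $G$ has no edges. Note that a wire leaving $Q(w,T)$ always has its label inside $T$.

A room $Q(w,T)$ has three vertices besides the wires that leave it. At most 70 wires leave it for each gate that has $w$ as an input, and four leave it for each conflict containing $w$. So every room has at most $3+4\cdot70+3\cdot4<300$ vertices, and $|V(G)|=7B+O(\nu)$.

### 4.2 Propagation in a claw-free completion

**Lemma 13.** *If $G$ can be made claw-free by adding fewer than $B^2$ edges, then the network has a good assignment.*

*Proof.* Let $G'$ be such a completion. Choose $h_i\in H_i$ independently and uniformly at random for $i\in[7]$. The graph $G$ has no edges between different hosts, so the expected number of edges of $G'$ among the chosen vertices is less than one. We may therefore fix $h_1,\dots,h_7$ so that they are independent in $G'$.

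For a vertex $y$ outside the hosts, define its *type* as
$$\tau(y)=\{i\in[7]:yh_i\in E(G')\}.$$
Claw-freeness has two consequences.

- **(T1)** Every type has at most two elements.
- **(T2)** If $y,y'$ lie in a common room and $\tau(y)=\{i,j\}$ with $i\ne j$, then $\tau(y')$ contains $i$ or $j$. Otherwise $y$ would be the centre of a claw with leaves $h_i,h_j,y'$.

Call $Q(w,T)$ *locked* if each of the three pairs in $T$ is the type of some vertex of this room. A set that meets all three pairs contains at least two elements of $T$. So (T1) and (T2) give the following.

- **(T3)** If $Q(w,T)$ is locked, then the type of each of its vertices is a pair in $T$.

We now examine the three parts of the construction.

*Conflicts.* Let $\{u,v\}$ be a conflict and let $T,T'$ be disjoint triples. Then $Q(u,T)$ and $Q(v,T')$ are not both locked. If they were, (T3) would give the two wires of the corresponding conflict room disjoint types of size two, contradicting (T2).

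*Variables.* Fix a variable $x$ and a triple $T=\{a,b,c\}$ with $a<b<c$. By (T1), the type of each pin is its label. The type of the switch contains $a$, and by (T2) it meets $\{b,c\}$. If this type is $\{a,b\}$, then $Q(x^0,T)$ is locked. If it is $\{a,c\}$, then $Q(x^1,T)$ is locked. So we can choose $\beta(T)\in\{0,1\}$ such that $Q(x^{\beta(T)},T)$ is locked.

Since $\{x^0,x^1\}$ is a conflict, $\beta(T)=\beta(T')$ whenever $T$ and $T'$ are disjoint. Two triples that share two elements are both disjoint from the complement of their union, so they also have the same value. Any triple can be reached from any other by exchanging one element at a time. Hence $\beta$ is constant, and we let $\alpha(x)$ be its value. All rooms of the literal $x^{\alpha(x)}$ are then locked.

*Gates.* Let $w$ be a gate, and suppose that all rooms of both its inputs are locked. Fix $T=\{a,b,c\}$ with $a<b<c$. By (T3), the three wires entering $Q(w,T)$ have types of size two contained in $T_1,T_2,T_3$, respectively. These types intersect pairwise by (T2). By (1), they must be $\{a,b\}$, $\{b,c\}$ and $\{a,c\}$. So $Q(w,T)$ is locked.

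By induction, all rooms of all nodes active under $\alpha$ are locked. The observation on conflicts now shows that $\alpha$ is good. ∎

### 4.3 Completing to the line graph of a multigraph

In this subsection, put $m=300\cdot630\,\lambda$.

**Lemma 14.** *If the network has a good assignment, then $\mathrm{opt}_{\mathcal L_\infty}(G)\le2mB+\binom m2$.*

*Proof.* Let $\alpha$ be good. Call a room *live* if it is $Q(w,T)$ for an active node $w$. All other rooms, including the conflict rooms, are *idle*. Every wire that enters a live room comes from a live room, because the inputs of an active gate are active.

We define a representation $f$. For $h\in H_i$, let $f(h)$ consist of $i$ and a new element used only for $h$. Call the pins, the switches and the wires leaving live rooms *fixed*. For a pin or a fixed wire, let $f$ be its label. For the switch of $x$ and $T=\{a,b,c\}$ with $a<b<c$, let $f$ be $\{a,b\}$ if $\alpha(x)=0$ and $\{a,c\}$ if $\alpha(x)=1$.

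Every vertex of a live room $Q(w,T)$ is fixed and receives a pair in $T$. These pairs intersect pairwise.

We claim that in an idle room, the pairs of the fixed vertices have a common element, provided that there are any fixed vertices. A wire leaving an idle room is not fixed, so there are three cases. As before, write $T=\{a,b,c\}$ with $a<b<c$.

- *The room belongs to an inactive literal.* In $Q(x^0,T)$ the fixed pairs are $\{a,c\},\{a,c\},\{b,c\}$. In $Q(x^1,T)$ they are $\{a,b\},\{a,b\},\{b,c\}$.
- *The room is $Q(w,T)$ for an inactive gate $w$.* At most one input of $w$ is active. So the fixed pairs are $\{a,b\}$ and $\{b,c\}$, or just $\{a,c\}$, or there are none.
- *The room belongs to a conflict.* Since $\alpha$ is good, at most one of its two wires is fixed.

This proves the claim. For each idle room $Q$, let $\gamma(Q)\in[7]$ be such a common element if $Q$ has a fixed vertex. Otherwise let $\gamma(Q)$ be a new element used only for this room.

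Each remaining vertex $y$ is a wire between two idle rooms $Q,Q'$. Set $f(y)=\{\gamma(Q),\gamma(Q')\}$, adding a new element used only for $y$ if these two coincide. Now the pair of every vertex of an idle room $Q$ contains $\gamma(Q)$.

Let $G'\in\mathcal L_\infty$ be the graph represented by $f$. All rooms and hosts are cliques of $G'$, and the pins and switches keep their edges to the hosts. Hence $G'$ contains $G$.

It remains to count the new edges. Two vertices that share an element outside $[7]$ lie in a common room and were already adjacent. No edge is added between two host vertices. Let $Y$ be the set of vertices outside the hosts whose pair meets $[7]$. Then every new edge lies inside $Y$ or joins $Y$ to a host, and each vertex of $Y$ is joined to at most two hosts.

Every vertex of $Y$ lies in a room that has a fixed vertex. Such a room belongs to a literal, to a gate with an active input, or to a conflict with an active node. A node has 35 rooms and a conflict has 140, so there are at most
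$$35\cdot2N+35\cdot4\lambda+140\cdot3\lambda\le630\lambda$$
such rooms. Thus $|Y|\le m$, and at most $2mB+\binom m2$ edges were added. ∎

*Proof of Theorem 3.* Given an instance $(\Gamma,\kappa)$ of Clique, compute the network of Theorem 1 and construct $G$ with some $B\ge m$. If $\Gamma$ has a clique of size $\kappa$, then $\mathrm{opt}_{\mathcal C}(G)\le3mB$ by Lemma 14, since $\mathcal L_\infty\subseteq\mathcal C$. Otherwise $\mathrm{opt}_{\mathcal C}(G)\ge B^2$ by Lemma 13, since every member of $\mathcal C$ is claw-free.

Taking $B=4m$ and $k=12m^2=O(\kappa^4\log^4n)$ gives a polynomial parameter transformation, which proves WK[1]-hardness.

For the approximation bound, take $B=m+\nu^d$ for a constant integer $d>1/\varepsilon$. Then $|V(G)|=O(\nu^d)$. The ratio between the two cases is at least $B/(3m)=\Omega(\nu^{d-1})$, which exceeds $|V(G)|^{1-\varepsilon}$ for large $\nu$. ∎

*Proof of Corollary 4.* Hardness follows from Theorems 2 and 3. For membership, note that each of the four classes is defined by finitely many forbidden induced subgraphs. For $\mathcal L_1$ this is due to Beineke [1], and for $\mathcal L_\infty$ to Bermond and Meyer [3].

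Let $h$ be the largest order of a forbidden graph. Given $(G,k)$, create a Boolean variable for each non-edge of $G$. For every set of at most $h$ vertices, and every assignment to its non-edges that turns it into a forbidden graph, add a clause that excludes this assignment. Each clause has at most $\binom h2$ literals. The satisfying assignments with at most $k$ true variables are exactly the solutions of $(G,k)$. So the problem is in WK[1] by Proposition 5. ∎

## 5 Conclusions

Unless $\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}$, completion to line graphs has no polynomial kernel, whether parallel edges in the root are forbidden, bounded or unrestricted. This answers the completion questions of Eiben and Lochet [10] and contrasts with their kernel for deletion. Both reductions start from Theorem 1. It may be useful for other problems in which modifications force one another but offer no choices along the way.

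The hosts in Section 4 have large degree, and we do not know whether completion to $\mathcal L_\infty$ remains incompressible on graphs of bounded degree. Both constructions also rely on the fact that edges cannot be removed, since a few deletions would disconnect an active gate from its inputs. In particular, they do not decide whether Claw-free Editing has a polynomial kernel, which remains open [17].
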